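\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{A short proof of the smoothness criterion for the moduli space of unipotent Weil--Deligne representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
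\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\gf}{\mathfrak{g}}

\begin{document}

\maketitle

\begin{abstract}
Each nilpotent orbit $C$ of a reductive group $G$ determines a union $X_C$ of irreducible components of the moduli space of unipotent Weil--Deligne representations. For $G$ almost simple and $q$ considerate, Funck showed that $X_C$ is smooth exactly when $C$ is zero or distinguished. We give a short proof which is uniform in the type of $G$ and works directly over a discrete valuation ring. Smoothness comes from one polynomial identity satisfied by Frobenius. The singularities are found in the fixed locus of a maximal torus.
\end{abstract}

\tableofcontents

\section{Introduction and overview}

Let $F$ be a $p$-adic field whose residue field has $q$ elements. The L-parameters on the Galois side of the local Langlands correspondence for $F$ vary in algebraic families, and the resulting moduli spaces \cite{BG,DHKM} have local Galois deformation rings as their completed local rings. For patching arguments it is useful to know which components of these spaces are smooth.

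A Weil--Deligne representation which is trivial on inertia is determined by the image $\Phi$ of Frobenius and the monodromy operator $N$. Let $G$ be a connected reductive group over a field or discrete valuation ring $\Oc$, with Lie algebra $\gf$, nilpotent cone $\Nc_G$ and Coxeter number $h$. We suppose that the residue characteristic of $\Oc$ is $0$ or greater than $h$. The pairs in question form the $\Oc$-scheme
\[S_G=\big\{(\Phi,N)\in G\times\Nc_G:\Ad(\Phi)N=qN\big\}.\]
For a nilpotent orbit $C$ over the fraction field $L$ of $\Oc$, let $X_C\subseteq S_G$ be the closure of the locus where $N\in C$. One calls $q$ \emph{considerate} if $q$ and $q-1,\dots,q^h-1$ are units of $\Oc$. Our purpose is to give a simpler proof of the main theorem of Funck's paper \cite[Theorem 1.2]{Funck}.

\begin{theorem}[Funck]\label{thm:main}
Let $q$ be considerate towards $G$ over $\Oc$.
\begin{enumerate}
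\item If $C$ is zero or distinguished, then $X_C$ is smooth over $\Oc$. In particular, its irreducible components are smooth and pairwise disjoint.
\item If the root system of $G$ is irreducible and $C$ is neither zero nor distinguished, then $X_C$ is singular: its generic fibre is not smooth.
\end{enumerate}
\end{theorem}

Irreducibility in part 2 is also the standing assumption of \cite[Section 3]{Funck}, and it cannot be dropped. Corollary \ref{cor:general} gives the criterion when there are several simple factors.

In characteristic zero, Bellovin \cite{Bellovin} had proved smoothness for the regular orbit of $\GL_n$, and found that the subregular component for $\GL_3$ is singular. Funck proves part 1 over a field by building a smooth cover of $X_C$ from the Bala--Carter description of distinguished orbits, and passes to $\Oc$ by flatness. For part 2, he estimates four subspaces of a tangent space. That estimate depends on a property of weighted Dynkin diagrams, which is checked type by type from tables \cite[Lemma 3.5]{Funck}. In related work, Shotton \cite{Shotton} parametrises the irreducible components of the full moduli space, and Bertoloni Meli, Imai and Youcis \cite{BMIY} show that the locus of discrete parameters is smooth over $\Q$.

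In Section 2, we set up notation and prove the one combinatorial fact that we need: a minimal linear relation among roots has length at most $h$. This is what makes considerateness effective.

In Section 3, we prove Theorem \ref{thm:main}. For part 1, we show that $\theta=q^{-1}\Ad(\Phi)$ satisfies $P(\theta)(\theta-1)=0$ on $X_C$, for an explicit polynomial $P\in\Oc[z]$ with $P(1)$ a unit. Differentiating this identity bounds the tangent spaces in both fibres at once. So no cover has to be constructed, the special fibre of $X_C$ does not have to be identified, and no structural result on $S_G$ is used. For part 2, we show that two irreducible components of the fixed locus of a maximal torus meet, which cannot happen on a smooth variety. Neither part uses the Bala--Carter classification or a weighted Dynkin diagram. Beyond basic algebraic geometry and the structure theory of reductive groups, we use only the four standard results stated in Section \ref{sec:facts}.

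Two ideas are taken from \cite{Funck}. The first is to begin by showing that $\Phi$ is semisimple when $N$ is distinguished; compare \cite[Lemma 3.1]{Funck}. (In characteristic zero, Frobenius-semisimplicity of discrete parameters is well known; see \cite{BMIY,BMK}.) The second is to look for a singularity at a point $(t,0)$ fixed by a reflection which moves the centre of the Levi subgroup attached to $C$. There the reflection contributes to a dimension count, whereas on the fixed locus it finishes the proof by itself. We do not revisit the application to ordinary automorphic forms in \cite[Sections 4 and 5]{Funck}.

\section{Considerateness and relations among roots}

Let $\Oc$, $L$, $G$ and $\gf$ be as in the introduction, and write $\dim G$ for the relative dimension of $G$. Roots are always taken over an algebraically closed field. If the root system is reducible, $h$ denotes the largest Coxeter number of an irreducible component, and $h=1$ for a torus. Thus every positive root has height at most $h-1$. Our assumption on the residue characteristic says that $h!\in\Oc^\times$.

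\begin{definition}[{\cite[Definition 2.1]{Funck}}]
A unit $q\in\Oc^\times$ is \emph{considerate} towards $G$ if $q^j-1\in\Oc^\times$ for $1\le j\le h$.
\end{definition}

We fix a considerate $q$ from now on. The letter $k$ denotes an algebraically closed field which is an $\Oc$-algebra. Subgroups of $G_k$ are taken to be reduced, and $Z^\circ$ is the connected centre. A nilpotent element $e\in\gf_k$ is \emph{distinguished} if every torus in its centraliser $C_G(e)$ lies in $Z^\circ$.

\begin{definition}
A \emph{nilpotent orbit} is a reduced locally closed subscheme $C\subseteq\Nc_{G,L}$ whose $\bar L$-points form one $G(\bar L)$-orbit. If $p:S_G\to\Nc_G$ is the projection, then $X_C$ is the closure of $p^{-1}(C)$ in $S_G$, with its reduced structure.
\end{definition}

\begin{prop}\label{prop:dim}
The scheme $X_C$ is flat over $\Oc$, and every irreducible component of every fibre has dimension $\dim G$.
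\end{prop}

\begin{proof}
Since $X_C$ is reduced and its generic fibre is dense, its coordinate ring is torsion-free, hence flat. Over $\bar L$, fix $e\in C$. The set $K=\{\Phi:\Ad(\Phi)e=qe\}$ is a coset of $C_G(e)$; it is non-empty by (B) below. Conjugation gives a surjection $G\times K\to p^{-1}(C)$. Its source has pure dimension $\dim G+\dim C_G(e)$ and its fibres have pure dimension $\dim C_G(e)$. This proves the claim for the generic fibre.

If an irreducible scheme is of finite type and dominant over a discrete valuation ring, then each component of its special fibre has the dimension of its generic fibre \cite[Tag 0B2J]{Stacks}. Applying this to the components of $X_C$ completes the proof.
\end{proof}

\subsection{Two lemmas on roots}

A \emph{circuit} is a minimal linearly dependent set of roots. It satisfies a linear relation which is unique up to scaling and has no zero coefficient. We call the relation \emph{primitive} when its coefficients are integers with greatest common divisor $1$.

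\begin{lemma}\label{lem:circuit}
If $\sum_{i=1}^r n_i\alpha_i=0$ is a primitive relation of a circuit, then $\sum_i|n_i|\le h$.
\end{lemma}

\begin{proof}
Changing the signs of some $\alpha_i$, we may assume that all $n_i>0$. Choose integers $c_i$ with $\sum n_ic_i=1$, and consider the affine roots $a_i=\alpha_i+c_i$ as functions on the real span of the coroots. Because the relation is unique up to scaling, the image of $(a_1,\dots,a_r)$ is the whole hyperplane $\sum n_ix_i=1$ of $\R^r$. So the open set on which all $a_i$ are positive is non-empty. It meets an alcove, and then contains that alcove, since no $a_i$ vanishes there.

Let $\rho^\vee$ be half the sum of the positive coroots. The fundamental alcove contains $\rho^\vee/h$, a point at which every root takes a value in $\frac1h\Z$. The affine Weyl group preserves this property and is transitive on alcoves, so our alcove also contains such a point $y$. Then $a_i(y)\ge 1/h$ for every $i$, and
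\[1=\sum_i n_ia_i(y)\ge\frac1h\sum_i n_i.\qedhere\]
\end{proof}

\begin{remark}
The point $\rho^\vee/h$ goes back to Kostant \cite{Kostant}. Circuits in root systems have been studied and classified by Stembridge \cite{Stembridge} and by Lewis and Reiner \cite{LR}. We do not use these classifications, and we make no claim that the inequality is new.
\end{remark}

Given a semisimple $s\in G(k)$, we write $\gf_a$ for the $a$-eigenspace of $\Ad(s)$ on $\gf_k$, so that $[\gf_a,\gf_b]\subseteq\gf_{ab}$.

\begin{lemma}\label{lem:grading}
Let $T$ be a maximal torus of $G_k$ and let $s\in T(k)$. There are a cocharacter $\mu$ of $T$ and an integer $c>0$ such that, for every root $\alpha$,
\[\alpha(s)=1\implies\langle\alpha,\mu\rangle=0,\qquad \alpha(s)=q\implies\langle\alpha,\mu\rangle=c.\]
In particular, $\mu$ acts on $\gf_q$ with weight $c$, and every element of $\gf_q$ is nilpotent.
\end{lemma}

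\begin{proof}
Let $\Sigma$ be the set of roots with $\alpha(s)\in\{1,q\}$. For $\alpha\in\Sigma$, write $\alpha(s)=q^{d(\alpha)}$ with $d(\alpha)\in\{0,1\}$. Suppose $\sum n_i\alpha_i=0$ is a primitive relation of a circuit in $\Sigma$, and put $j=\sum n_id(\alpha_i)$. Then $q^j=1$, and $|j|\le h$ by Lemma \ref{lem:circuit}. As $q$ is considerate, $j=0$.

The relations of circuits span all linear relations among the elements of $\Sigma$. Hence $d$ extends to a linear form on $X^*(T)\otimes\Q$, and a positive multiple of this form is the required $\mu$. Since $q\ne1$, the space $\gf_q$ is the sum of the root spaces with $\alpha(s)=q$. So $\mu$ contracts each of its elements to $0$, and these elements are therefore nilpotent.
\end{proof}

\section{Smoothness and singularities of $X_C$}

\subsection{Nilpotent elements and cocharacters}\label{sec:facts}

The characteristic of $k$ is $0$ or greater than $h$, so it is very good for $G$. We may therefore use the following standard results over $k$.

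\begin{enumerate}[(A)]
\item There are finitely many nilpotent orbits, and the tangent space to such an orbit at a point $v$ is $[\gf,v]$. See \cite{Richardson} and \cite[Section 2]{Jantzen}.
\item For each nilpotent $e$ there is a cocharacter $\lambda$ of $G$ such that $\Ad(\lambda(a))e=a^2e$ and $C_G(e)\cap C_G(\lambda)$ has reductive identity component. See \cite[Theorem A]{Premet} and \cite[Section 5]{Jantzen}. In characteristic zero, this is part of Jacobson--Morozov theory.
\item There is a $G$-equivariant isomorphism $\sigma$ from the nilpotent variety to the unipotent variety, called a Springer isomorphism. See \cite{Springer,MT}.
\item If a torus acts on a smooth variety, then its fixed locus is smooth. See \cite{Iversen} and \cite[Proposition A.8.10]{CGP}.
\end{enumerate}

For a nilpotent $e\neq0$, let $H\subseteq G_k$ be the stabiliser of the line $ke$, and let $\chi:H\to\G_m$ be the character by which it acts on this line. Thus $\ker\chi=C_G(e)$.

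\begin{lemma}\label{lem:nounip}
Let $e\ne0$ be distinguished, and let $\mu$ be a cocharacter of $G_k$ which acts on $e$ with positive weight. Then the only unipotent element of $C_G(e)\cap C_G(\mu)$ is $1$.
\end{lemma}

\begin{proof}
Take $\lambda$ as in (B). Since $e$ is distinguished, a torus in $H$ has dimension at most $\dim Z^\circ+1$. So $Z^\circ\mu(\G_m)$ and $Z^\circ\lambda(\G_m)$ are maximal tori of $H$, and are conjugate in $H$. As $H$ normalises $C_G(e)$, it suffices to treat $M=C_G(e)\cap C_G(\lambda)$. The group $M^\circ$ is reductive with central maximal torus $Z^\circ$, so $M^\circ=Z^\circ$.

By the equivariance in (C), a unipotent element $\sigma(y)$ fixes $e$ if and only if it commutes with $\sigma(e)$, that is, if and only if $\sigma(e)$ fixes $y$. Hence $\sigma(y)\in M$ exactly when $y$ is fixed by $\sigma(e)$ and by $\lambda$. These conditions are linear in $y$. So if $\sigma(y)\in M$, then $M$ contains the connected set $\sigma(ky)$, which passes through $\sigma(0)=1$. Thus $\sigma(y)$ lies in the torus $M^\circ$ and is trivial.
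\end{proof}

\subsection{Smoothness for distinguished orbits}

Define $P\in\Oc[z]$ by
\[P(z)=\prod_{n=1}^{h}\bigg((1+z+\dots+z^{n-1})\prod_{0<|j|\le h}(z^n-q^j)\bigg).\]
Our two hypotheses, on the characteristic and on $q$, say precisely that
\[P(1)=h!\prod_{0<|j|\le h}(1-q^j)^h\]
is a unit. Write $\theta=q^{-1}\Ad(\Phi)$, and let $V\subseteq G\times\gf$ be the closed subscheme over $\Oc$ defined by
\begin{equation}\label{eq:V}
\theta N=N,\qquad P(\theta)(\theta-1)=0.
\end{equation}
The next two lemmas show that $V$ contains $X_C$ for distinguished $C$, and that its tangent spaces are small.

\begin{lemma}\label{lem:equation}
Let $e\in\gf_k$ be a non-zero distinguished nilpotent element, and let $\Phi\in G(k)$ satisfy $\Ad(\Phi)e=qe$. Then $\Phi$ is semisimple and $(\Phi,e)\in V(k)$.
\end{lemma}

\begin{proof}
Let $\Phi=su$ be the Jordan decomposition, so that $e\in\gf_q$ and $u\in C_G(e)$. Choose a Borel subgroup containing $\Phi$ and a maximal torus $T$ of it containing $s$. Take $\mu$ as in Lemma \ref{lem:grading}. Write $u$ as an ordered product of elements of the positive root groups. This expression is unique and $u$ commutes with $s$, so only roots with $\alpha(s)=1$ occur. Hence $u$ commutes with $\mu$, and Lemma \ref{lem:nounip} gives $u=1$.

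It remains to check that each eigenvalue $\zeta\neq1$ of $\theta$ is a zero of $P$. On $\Lie(T)$ we have $\zeta=q^{-1}$, which is a zero. Otherwise $\zeta=q^{-1}\beta(s)$ for a root $\beta$ outside the set $\Pi_q$ of roots with $\alpha(s)=q$. The torus $(\bigcap_{\alpha\in\Pi_q}\ker\alpha)^\circ$ centralises $e$, so it is central. Therefore $\beta$ lies in the rational span of $\Pi_q$, and so forms a circuit with some roots $\alpha_i\in\Pi_q$. Lemma \ref{lem:circuit} gives integers with
\[n\beta=\sum_i n_i\alpha_i,\qquad n\ge1,\qquad n+\sum_i|n_i|\le h.\]
Evaluating at $s$, we obtain $\zeta^n=q^j$, where $j=\sum n_i-n$ satisfies $|j|\le h$. If $j\ne0$, then $\zeta$ is a zero of the factor $z^n-q^j$ of $P$. If $j=0$, it is a zero of the factor $1+z+\dots+z^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:tangent}
The tangent space of $V_k$ at any $k$-point has dimension at most $\dim G$.
\end{lemma}

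\begin{proof}
The set of points where the bound fails is closed, and it is stable under conjugation and under scaling of $N$. If it contains $(\Phi,N)$, then it contains $(\Phi,0)$. It then contains $(s,0)$, because the semisimple part $s$ of $\Phi$ lies in the closure of the conjugacy class of $\Phi$. So it suffices to consider a point $(s,0)$ with $s$ semisimple.

We first find $v\in\gf_q$ with $[\gf_1,v]=\gf_q$, by an argument due to Richardson \cite{Richardson} and Vinberg \cite{Vinberg}. By Lemma \ref{lem:grading} and (A), some nilpotent orbit contains a dense open subset of $\gf_q$. For $v$ in this subset, comparing tangent spaces gives $\gf_q\subseteq[\gf,v]$. Since $[\gf_a,v]\subseteq\gf_{aq}$, it follows that $\gf_q=[\gf_1,v]$.

Now let $\big((1+\epsilon x)s,\epsilon y\big)$ be a point of $V$ over $k[\epsilon]/(\epsilon^2)$, where $x,y\in\gf_k$. Here $\theta=(1+\epsilon\,\ad\,x)\theta_0$ with $\theta_0=q^{-1}\Ad(s)$. The first equation of \eqref{eq:V} says that $y\in\gf_q$. Applying the second to $v$ gives
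\[0=P(\theta)(\theta-1)v=\epsilon\,P(\theta_0)[x,v].\]
The $\gf_q$-component of $P(\theta_0)[x,v]$ is $P(1)[x_1,v]$, where $x_1$ is the $\gf_1$-component of $x$. As $P(1)\neq0$, the vector $x$ lies in the kernel of the surjection $\gf_k\to\gf_q$ given by $x\mapsto[x_1,v]$. The tangent space therefore has dimension at most
\[(\dim G-\dim\gf_q)+\dim\gf_q=\dim G.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:smooth}
If $C$ is zero or distinguished, then $X_C$ is smooth over $\Oc$, and its irreducible components are pairwise disjoint.
\end{theorem}

\begin{proof}
If $C=0$, then $X_C=G\times\{0\}$. Otherwise, by Lemma \ref{lem:equation}, the equations \eqref{eq:V} hold at every $\bar L$-point of $p^{-1}(C)$. These points are dense in the reduced scheme $X_C$, so $X_C$ is a closed subscheme of $V$. Each geometric fibre of $X_C$ has pure dimension $\dim G$ by Proposition \ref{prop:dim}, and has tangent spaces of dimension at most $\dim G$ by Lemma \ref{lem:tangent}. So the fibres are smooth. Being flat, $X_C$ is smooth over $\Oc$. It is then regular, so its irreducible components do not meet.
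\end{proof}

\begin{remark}
The same proof applies to the reduced union of the $X_C$ over all distinguished $C$. Hence these schemes are pairwise disjoint, even in the special fibre.
\end{remark}

\subsection{The converse}

\begin{theorem}\label{thm:singular}
Suppose that the root system of $G$ is irreducible, and that $C$ is neither zero nor distinguished. Then the variety $X=(X_{C,\bar L})_{\mathrm{red}}$ is singular. In particular, the generic fibre of $X_C$ is not smooth.
\end{theorem}

\begin{proof}
We work over $k=\bar L$. Fix $e\in C$, and take $\lambda$, $H$ and $\chi$ as in Section \ref{sec:facts}. Choose a maximal torus $D$ of $H$ containing $\lambda(\G_m)$, and a maximal torus $T$ of $G$ containing $D$. Put $A=(D\cap\ker\chi)^\circ$. Every torus of $C_G(e)$ is $H$-conjugate to a subtorus of $A$, so $A$ is not central.

If $(\Phi,N)\in X$ is fixed by $T$, then $\Phi\in T$, and $N=\Ad(\Phi)N=qN$ forces $N=0$. So the fixed locus $X^T$ is identified with
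\[Y=\{t\in T:(t,0)\in X\}.\]
By (D), it suffices to find two distinct irreducible components of $Y$ which meet. The set $Y$ is stable under the Weyl group. It contains the coset $\lambda(\sqrt q)A$, because $(t,ae)\in p^{-1}(C)$ for every $t$ in this coset and every $a\in k^\times$.

We claim that $\dim Y\le\dim A$. Let $m=|H/H^\circ|$, and let $E=\{d\in D:\chi(d)=q^m\}$, which has dimension $\dim A$. Write $f(g)$ for the characteristic polynomial of $g$ in a fixed faithful representation of $G$. If $\Ad(\Phi)e=qe$, then $\Phi^m\in H^\circ$, so the semisimple part of $\Phi^m$ is $H^\circ$-conjugate to an element of $E$. Hence the closed condition $f(\Phi^m)\in\overline{f(E)}$ holds on $p^{-1}(C)$, and so on all of $X$. The map $t\mapsto f(t^m)$ has finite fibres on $T$, and the claim follows.

Some roots are non-trivial on $A$, since $A$ is not central. Some roots are trivial on $A$, since $A$ fixes $e\notin\Lie(T)$. As the root system is irreducible, we can choose $\alpha$ of the first kind and $\beta$ of the second with $\langle\beta,\alpha^\vee\rangle\ne0$. The root $s_\alpha(\beta)=\beta-\langle\beta,\alpha^\vee\rangle\alpha$ is trivial on $s_\alpha(A)$ but not on $A$. Thus $s_\alpha(A)\ne A$.

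Since $\alpha(A)=\G_m$, there is $t\in\lambda(\sqrt q)A$ with $\alpha(t)=1$, and then $s_\alpha(t)=t$. Now $tA$ and $s_\alpha(tA)=t\,s_\alpha(A)$ are distinct irreducible closed subsets of $Y$ of dimension $\dim A$. By the claim they are irreducible components of $Y$, and both contain $t$.
\end{proof}

Theorems \ref{thm:smooth} and \ref{thm:singular} together prove Theorem \ref{thm:main}.

\begin{example}
Let $G=\GL_3$ and let $C$ have Jordan type $(2,1)$. The surfaces $\{\diag(qa,a,b)\}$ and $\{\diag(qa,b,a)\}$ are components of $Y$, and both pass through $\diag(q,1,1)$. This recovers Bellovin's result that the subregular component is singular.
\end{example}

We finish with the criterion for groups with several simple factors.

\begin{corollary}\label{cor:general}
Let $G$ be split, write $G^{\ad}=\prod_iG_i$ with each $G_i$ simple, and let $C=\prod_iC_i$ be the corresponding decomposition of a nilpotent orbit. Then $X_C$ is smooth over $\Oc$ if and only if each $C_i$ is zero or distinguished.
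\end{corollary}

\begin{proof}
Since $h!\in\Oc^\times$, the map $G\to G^{\ad}$ is smooth and identifies $\Lie(G^{\der})$ with $\bigoplus_i\Lie(G_i)$. Let $X'\subseteq G\times\Lie(G^{\der})$ be the preimage of $\prod_iX_{C_i}$. It is smooth and surjective over this product, so it is flat over $\Oc$ and contains $p^{-1}(C)$ as a dense subset. Hence $X_C=X'_{\mathrm{red}}$.

If each $C_i$ is zero or distinguished, then $X'$ is smooth by Theorem \ref{thm:smooth}, and so equals $X_C$. Otherwise, $(X_{C,\bar L})_{\mathrm{red}}$ is smooth and surjective over $\prod_i(X_{C_i,\bar L})_{\mathrm{red}}$, which is singular by Theorem \ref{thm:singular}.
\end{proof}

\begin{remark}
The criterion concerns $X_C$ as a whole, and \cite[Corollary 3.6]{Funck} should be read in this sense, because a singular $X_C$ can have a smooth irreducible component. Take $G=\Sp_4$ over $k$, and let $s$ have eigenvalues $\pm q^{1/2},\pm q^{-1/2}$. No root takes the value $1$ at $s$, and $\gf_q$ is the sum of the root spaces of two orthogonal long roots. So the points of $S_G$ with $\Phi$ conjugate to $s$ form a vector bundle of rank $2$ over a closed conjugacy class of dimension $8$. This bundle is a smooth irreducible component of $X_C$, where $C$ is the non-distinguished orbit of Jordan type $(2,2)$.
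\end{remark}

\end{document}
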